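# The F-signature exists, by renewal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that the F-signature of every F-finite local ring exists. Splitting off free summands one Frobenius step at a time gives an exact identity for the splitting numbers. This identity alone forces convergence and gives a formula for the limit. We also give direct proofs of the stabilization statements that Aberbach and Enescu obtained for graded rings and for rings that are ℚ-Gorenstein on the punctured spectrum.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be an F-finite Noetherian local ring of characteristic $p>0$ and dimension $d$. Put $P=p^d[k:k^p]$. Write $F_*$ for restriction of scalars along Frobenius, and let $a_e$ be the largest rank of a free summand of $F^e_*R$. The *F-signature* of Huneke and Leuschke [HL] is
$$s(R)=\lim_{e\to\infty}a_e/P^e .$$

### Previous results

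Aberbach and Enescu [AE] proved that this limit exists in two cases: localizations of ℕ-graded rings at the irrelevant ideal, and rings that are ℚ-Gorenstein on the punctured spectrum. Tucker [Tu] proved that it always exists.

The simplest proof I know of is that of Polstra and Tucker [PT, Theorem 3.2], given for domains. It uses:

1. Kunz's formula for the generic rank of $F_*R$;
2. an exact sequence $0\to R^P\to F_*R\to T\to0$ with $\dim T<d$;
3. an inequality controlling free ranks in non-split exact sequences;
4. Monsky's bound for the Hilbert–Kunz function of $T$.

The resulting error terms are summed, and the upper and lower limits are compared.

### What is new

For a finitely generated module $M$, put
$$\rho(M)=\lim_{n\to\infty}\frac{\ell(M/\mathfrak m^nM)}{\ell(R/\mathfrak m^n)}.$$
This is the Hilbert–Samuel multiplicity, normalized so that $\rho(R)=1$. Over a domain it is the rank. Starting from $N_0=R$, choose decompositions
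$$F_*N_j\cong(\text{free})\oplus N_{j+1},\qquad N_{j+1}\text{ without nonzero free summands}.$$

**Theorem 1.** *For every F-finite local ring the F-signature exists. With the convention $1/\infty=0$,*
$$s(R)=\Bigl(\sum_{j\ge0}\frac{\rho(N_j)}{P^j}\Bigr)^{-1}.$$

Existence is Tucker's theorem, and it contains the main theorem of [AE]. To my knowledge, the formula and the proof in Section 2 are new.

The proof works only with direct sums. Items 2–4 above disappear, and item 1 is replaced by a two-line computation. There are no error terms, and no reduction to domains, reduced rings or complete rings. The only outside input is the Hilbert–Samuel polynomial. Unlike [PT], the proof does not give a rate of convergence, which is not part of the theorem of [AE].

The numerical step is a case of the Erdős–Feller–Pollard renewal theorem [EFP]. We prove it in full, following their elementary argument. The idea of treating Frobenius as a stochastic matrix on summands goes back to Smith and Van den Bergh [SV], who assumed that only finitely many indecomposable summands occur.

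Aberbach and Enescu derive existence from stabilization properties, called Conditions (A) and (B), which they include in their theorems. To recover those theorems at full strength, Section 3 proves these properties too. Section 3 is not used in the proof of Theorem 1.

## 2. Proof of Theorem 1

We need two observations about finitely generated modules.

First, $N$ has no nonzero free summand exactly when every map $N\to R$ lands in $\mathfrak m$. This property passes to finite direct sums. If $M\cong R^a\oplus N$ with such an $N$, then $a=\dim_k\operatorname{Hom}(M,R)/\operatorname{Hom}(M,\mathfrak m)$, so $a$ depends only on $M$.

Second, $\rho$ is additive on direct sums, and $\rho(F_*M)=P\rho(M)$. Indeed, if $\mathfrak m$ has $t$ generators, then
$$\ell(F_*M/\mathfrak m^nF_*M)=[k:k^p]\,\ell\bigl(M/(\mathfrak m^{[p]})^nM\bigr),\qquad \mathfrak m^{p(n+t)}\subseteq(\mathfrak m^{[p]})^n\subseteq\mathfrak m^{pn},$$
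and $\ell(R/\mathfrak m^n)$ is eventually a polynomial of degree $d$.

### The identity

For every $e\ge0$,
$$F^e_*R\;\cong\;R^{a_e}\oplus N_1^{a_{e-1}}\oplus N_2^{a_{e-2}}\oplus\dots\oplus N_e^{a_0}.\tag{1}$$
This is clear for $e=0$. Applying $F_*$ to (1) gives
$$F_*^{e+1}R\cong(\text{free})\oplus\bigl(N_1^{a_e}\oplus\dots\oplus N_{e+1}^{a_0}\bigr).$$
The second summand has no nonzero free summand, so the first has rank $a_{e+1}$. This proves (1) by induction.

Put $s_e=a_e/P^e$ and $r_j=\rho(N_j)/P^j$. Apply $\rho$ to (1) and divide by $P^e$:
$$r_0s_e+r_1s_{e-1}+\dots+r_es_0=1.\tag{2}$$
Since $N_{j+1}$ is a summand of $F_*N_j$, we have $1=r_0\ge r_1\ge\dots\ge0$. In particular $0\le s_e\le1$. We must show that $s_e\to1/\sigma$, where $\sigma=\sum_jr_j$.

Suppose first that $a_1=0$. Then $a_e=0$ for all $e\ge1$. Indeed, a map $F^e_*R\to R$ sending $F^e_*c$ to $1$ would remain surjective after composing with the linear map $F_*R\to F^e_*R$, $F_*y\mapsto F^e_*(y^{p^{e-1}}c)$. Now (2) gives $r_e=1$ for all $e$, so $s_e\to0=1/\sigma$.

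From now on $a_1>0$, that is, $r_1<1$.

### The limit

Set $s_e=0$ for $e<0$, and put $f_j=r_{j-1}-r_j\ge0$. Then $f_1>0$ and $\sum_{j\ge1} f_j\le1$. Subtracting consecutive instances of (2) gives
$$s_e=\sum_{j\ge1}f_js_{e-j}\qquad(e\ge1).\tag{3}$$
Let $\lambda=\limsup s_e$. For any summable sequence $c_j\ge0$,
$$\limsup_e\sum_jc_js_{e-j}\le\lambda\sum_jc_j,\tag{4}$$
because $0\le s_e\le1$ makes the tails uniformly small.

Let $e$ run through a subsequence along which $s_e\to\lambda$. By (3) and (4), along this subsequence
$$\liminf f_1s_{e-1}\ge\lambda-(1-f_1)\lambda=f_1\lambda .$$
Hence $s_{e-1}\to\lambda$ as well. Repeating the argument, $s_{e-j}\to\lambda$ for each fixed $j$. Now (2) gives $\lambda(r_0+\dots+r_n)\le1$ for every $n$, so
$$\lambda\le1/\sigma.$$
If $\sigma=\infty$, we are done. Otherwise apply (4) to the full sequence $s_e=1-\sum_{j\ge1}r_js_{e-j}$:
$$\liminf s_e\ge1-(\sigma-1)\lambda\ge1/\sigma .$$
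Thus $s_e\to1/\sigma$. ∎

**Remark.** The decomposition (1) also counts non-free summands. Suppose $R$ is complete and $s(R)>0$. Let $X$ be indecomposable with $\rho(X)>0$, and let $m(M)$ be the Krull–Schmidt multiplicity of $X$ in $M$. The sequence $m(N_j)/P^j\le r_j/\rho(X)$ is summable, so (1) and dominated convergence give
$$\lim_{e\to\infty}\frac{m(F^e_*R)}{P^e}=s(R)\sum_{j\ge0}\frac{m(N_j)}{P^j}.$$
The existence of such limits for general rings and modules is recorded as open in the introduction of [ST].

## 3. The stabilization statements

Let $E$ be the injective hull of $k$, with socle generator $u$, and write $q=p^e$.

**Condition (B).** There is a finite length submodule $E'\subseteq E$ containing $u$ such that, for all $e$ and all $z\in F^e_*R$,
$$z\otimes u=0\text{ in }F^e_*R\otimes E\quad\Longrightarrow\quad z\otimes u=0\text{ in }F^e_*R\otimes E'.$$

Equivalently, the images of $F^e_*R\otimes Ru$ in these two modules have the same length, which is the condition used in [AE].

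**Condition (A).** There are irreducible $\mathfrak m$-primary ideals $I_1\supseteq I_2\supseteq\cdots$, cofinal with the powers of $\mathfrak m$, and an index $t_0$, such that
$$(I_t^{[q]}:u_t^q)=(I_{t_0}^{[q]}:u_{t_0}^q)\qquad\text{for all }t\ge t_0\text{ and all }q.$$
Here $u_t$ represents a socle generator of $R/I_t$.

Cofinal sequences of irreducible ideals exist in every reduced excellent local ring [Ho], and F-finite rings are excellent [Ku]. For any such sequence, (B) implies (A). Indeed, once $I_tE'=0$, we have $E'\subseteq(0:_EI_t)\cong R/I_t$, with $u$ corresponding to $u_t$. Hence
$$(I_t^{[q]}:u_t^q)=\{c\in R: F^e_*c\otimes u=0\text{ in }F^e_*R\otimes E\},$$
and the right side does not depend on $t$.

**Theorem 2** ([AE]). *Conditions (A) and (B) hold in each of the following cases.*

*(a) $R$ is the localization at the irrelevant ideal of a reduced Noetherian ℕ-graded ring $A$, where $A_0=k$ is an F-finite field.*

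*(b) $R$ is F-finite, strongly F-regular, and ℚ-Gorenstein on the punctured spectrum.*

The proofs in [AE] cite a theorem of Lyubeznik and Smith [LS] for (a) and a colon lemma of Aberbach [Ab] for (b). We keep the underlying ideas, a degree bound and a lowering of exponents, but use neither result. In (b), a single splitting replaces the tight closure argument.

### Proof of (a)

Write $A=S/(g_1,\dots,g_m)$, where $S=k[X_1,\dots,X_n]$ is positively graded and the $g_j$ are homogeneous. Put $\nu=\sum\deg X_i+\sum\deg g_j$.

The $S$-module $S^{1/q}$ is free on the elements $\beta X_1^{i_1/q}\cdots X_n^{i_n/q}$, where $0\le i_1,\dots,i_n<q$ and $\beta$ runs through a $k$-basis of $k^{1/q}$. Therefore
$$M=F^e_*A=S^{1/q}/(g_1^{1/q},\dots,g_m^{1/q})$$
has a $\frac1q\mathbb Z$-graded free presentation $G_1\to G_0\to M\to0$ over $S$ in which all basis elements have degree at most $\nu$.

The module $E$ is the graded $k$-dual of $A$. It lives in degrees $\le0$, with $u$ in degree $0$. Let $E'=E_{\ge-\nu}$, a submodule of finite length that does not depend on $e$.

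For $i=0,1$, the map $G_i\otimes_S E'\to G_i\otimes_S E$ is bijective in degrees $\ge0$. Taking cokernels, so is $M\otimes_S E'\to M\otimes_S E$. This is the map $F^e_*R\otimes_RE'\to F^e_*R\otimes_RE$. The elements $z\otimes u$ lie in degrees $\ge0$, so (B) holds. ∎

### Proof of (b)

Strong F-regularity means that for each $c\ne0$ there are a power $q_0$ of $p$ and an $R$-linear map $R^{1/q_0}\to R$ sending $c^{1/q_0}$ to $1$. We use these standard facts:

- $R$ is a Cohen–Macaulay normal domain [HH], and it has a canonical module [Ga].
- The canonical module is isomorphic to an ideal $J$. It is maximal Cohen–Macaulay, and $H^d_{\mathfrak m}(J)\cong E$ [BH, §§3.3, 3.5].

If $d\le1$, then $R$ is regular and $F^e_*R$ is free, so $E'=Ru$ works. Assume $d\ge2$.

For a nonzero fractional ideal $I$, write $I^{-1}=\{f\in\operatorname{Frac}R:fI\subseteq R\}$. Then $II^{-1}\not\subseteq\mathfrak p$ exactly when $I_{\mathfrak p}$ is principal.

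By hypothesis, for some $h\ge1$ the ideal $K=J^{(h)}=((J^h)^{-1})^{-1}$ is locally principal on the punctured spectrum. (A single $h$ suffices by quasi-compactness.) So $KK^{-1}$ contains a power of $\mathfrak m$. By normality, $JJ^{-1}$ lies in no prime of height one. Using prime avoidance and then taking powers, choose a system of parameters with
$$x_1\in J\subseteq JJ^{-1},\qquad x_2\in JJ^{-1},\qquad x_1,\dots,x_d\in KK^{-1}.$$

Put $x=x_1\cdots x_d$ and $\mathfrak a_t=(x_1^t,\dots,x_d^t)$. Then $E$ is the union of the modules $E_t=J/\mathfrak a_tJ$, where $E_t\hookrightarrow E_{t+1}$ is multiplication by $x$. Let $v\in J$ represent $u\in E_1$. We show that $E'=E_4$ works.

Let $M=R^{1/q}$, and suppose that $z\otimes u=0$ in $M\otimes E$. Then it vanishes in $M\otimes E_t$ for some $t\ge2$. So $w=zv\in JM$ satisfies
$$x^{t-1}w\in\mathfrak a_tJM.\tag{5}$$

**Step 1: an auxiliary ideal.** Apply strong F-regularity to $c=x_1^h$ and take $q$-th roots. With $Q=qq_0$, $B=R^{1/Q}$ and $\varepsilon=x_1^{h/Q}$, we obtain an $M$-linear map $\pi:B\to M$ such that $\pi(\varepsilon)=1$.

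Write $Q=nh+r$ with $0\le r<h$. Let $L=(K^n)^{1/Q}$, an ideal of $B$, and let $L^{-1}$ be its inverse over $B$. Then
$$JB\subseteq L,\qquad x_i\in LL^{-1},\qquad \varepsilon J^{-1}L\subseteq B.\tag{6}$$
Each statement is checked by taking $Q$-th powers. The first follows from $J^Q\subseteq K^n$, and the second from $x_i^Q\in K^n(K^{-1})^n$. For the third, let $f\in J^{-1}$. Then $f^h\in(J^h)^{-1}$, so $f^hK\subseteq R$, and
$$x_1^hf^QK^n=x_1^{h-r}(x_1f)^r(f^hK)^n\subseteq R.$$

**Step 2: lowering the exponents.** Fix $i$, and let $\mathfrak b$ be generated by positive powers of the $x_j$ with $j\ne i$. We claim that for $y\in L$ and $m\ge1$,
$$x_i^my\in(x_i^{m+1},\mathfrak b)L\quad\Longrightarrow\quad x_iy\in(x_i^2,\mathfrak b)L.\tag{7}$$
Choose $y'\in L$ with $x_i^m(y-x_iy')\in\mathfrak bL$. Multiplying by $L^{-1}$ takes this element into $\mathfrak bB$. Since $B$ is Cohen–Macaulay, $x_i$ is a nonzerodivisor on $B/\mathfrak bB$, and so $L^{-1}(y-x_iy')\subseteq\mathfrak bB$. Multiplying by $L$ and using $x_i\in LL^{-1}$ gives $x_i(y-x_iy')\in\mathfrak bL$. This proves (7).

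By (5) and (6), we have $w\in L$ and $x^{t-1}w\in\mathfrak a_tL$. Applying (7) for $i=1,\dots,d$ in turn gives
$$xw=\sum_ix_i^2y_i\qquad\text{with }y_i\in L.$$

**Step 3: returning to $M\otimes J$.** Each $x/x_i$ is divisible by $x_1$ or $x_2$, so it lies in $JJ^{-1}$. By (6),
$$\varepsilon x^2w=\sum_ix_i^3\cdot\varepsilon\,(x/x_i)\,y_i\in\mathfrak a_3JB.$$
Applying $\pi$ gives $x^2w\in\mathfrak a_3JM$. Hence
$$x^2(z\otimes v)\in\mathfrak a_3(M\otimes J)+\ker(M\otimes J\to JM).$$
The kernel is killed by $x_1$, because $x_1\sum z_i\otimes v_i=(\sum z_iv_i)\otimes x_1$. Multiplying by $x$ therefore gives $z\otimes x^3v\in\mathfrak a_4(M\otimes J)$. This says that $z\otimes u=0$ in $M\otimes E_4$, which proves (B). ∎
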